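\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defin}[thm]{{\sc Definition}}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral densities and optimal decay rates]
{Spectral densities and optimal decay rates \\ for periodic unitary transition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tate proved that the continuous spectrum of a periodic unitary transition operator on $\ell^{2}(\Z^{d},\C^{D})$ is absolutely continuous, so that its contribution to each transition probability tends to zero. A quantitative form of this theorem is obtained, with exponents that are optimal for every dimension $d$, every $D\ge2$ and every range $r$. The spectral densities of summable states are shown to lie in $L^{p}$ for $p<k/(k-1)$, and the amplitude at a fixed site decays like $n^{-1/k}$ up to a logarithmic factor, where $k=Dr$ for even $D$ and $k=(D-1)r+1$ for odd $D$. On the orthogonal complement of the states that travel without spreading, an $\ell^{1}\to\ell^{\infty}$ estimate of order $n^{-1/K}$ is proved, where $K$ is the largest odd integer not exceeding $2r\lfloor D^{2}/4\rfloor+D$. Operators attaining these exponents are constructed from their characteristic polynomials.
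\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

A discrete-time quantum walk is generated by iterating a unitary operator, and a basic problem is to describe its transition probabilities at large times. For translation invariant walks of finite range, the qualitative picture is due to Tate \cite{T}: localization is caused by eigenvalues, and the rest of the spectrum is absolutely continuous. Later work includes a structure theory in dimension one \cite{SS} and equidistribution results \cite{KS}. Absolute continuity, however, gives no rate of decay. The purpose of this paper is to determine how slow the decay can be, in terms of the number of internal states and the range of the walk.

Let $H=\ell^{2}(\Z^{d},\C^{D})$, and put $(\tau^{\alpha}u)(x)=u(x-\alpha)$ for $\alpha\in\Z^{d}$.

\begin{defin}
Let $r\ge1$ be an integer. A periodic unitary transition operator of range $r$ is a unitary operator on $H$ of the form
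\[
U=\sum_{\alpha\in\Z^{d}\cap[-r,r]^{d}}\tau^{\alpha}C(\alpha)
\]
with $D\times D$ matrices $C(\alpha)$. A non-zero vector $w\in H$ is a travelling state of $U$ if $U^{q}w=\lambda\tau^{\beta}w$ for some $q\ge1$, $\beta\in\Z^{d}$ and $\lambda\in S^{1}$.
\end{defin}

The transition probability with initial state $u$ is $p_{n}(u;x)=\|(U^{n}u)(x)\|^{2}$. Under the Fourier transform $\wh u(z)=\sum_{x}u(x)z^{x}$, the operator $U$ becomes multiplication by the unitary matrix $\wh U(z)=\sum_{\alpha}z^{\alpha}C(\alpha)$ on the torus $T^{d}=(S^{1})^{d}$. The main theorem of \cite{T} says that the eigenvalues of $U$ are the constant eigenvalues of $\wh U(z)$, and that $U$ has no singular continuous spectrum.

Let $\pi_{c}$ be the projection onto the orthogonal complement of all eigenvectors. Let $\pi_{s}$ be the projection onto the orthogonal complement of all travelling states. If $D=1$, then $U$ is a multiple of a translation, so we assume $D\ge2$. We set
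\[
k=\begin{cases}Dr & (D\text{ even}),\\ (D-1)r+1 & (D\text{ odd}),\end{cases}
\qquad
K=\begin{cases}\frac12 rD^{2}+D-1 & (D\text{ even}),\\[2pt] \frac12 r(D^{2}-1)+D & (D\text{ odd}).\end{cases}
\]
Note that $K$ is odd. For $r=1$ we have $k=D$, and $K=3,7,11,17,23$ for $D=2,\dots,6$. The main result is the following.

\begin{thm}\label{main}
Let $U$ be a periodic unitary transition operator of range $r$ on $\ell^{2}(\Z^{d},\C^{D})$. There are a constant $C$ and a non-empty finite set $\Sigma\subset S^{1}$, depending on $U$, with the following properties.
\begin{enumerate}
\item For $u\in\ell^{1}$, the spectral measure of $\pi_{c}u$ has a density $\rho_{u}$ satisfying
\[
\rho_{u}(\lambda)\le C\|u\|_{\ell^{1}}^{2}\,h^{1/k-1}\bigl(\log(4/h)\bigr)^{d-1},
\]
where $h$ is the arc distance from $\lambda$ to $\Sigma$. In particular, $\rho_{u}\in L^{p}(S^{1})$ for every $p<k/(k-1)$.
\item For finitely supported $u$ and fixed $x\in\Z^{d}$, we have
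\[
\|(U^{n}\pi_{c}u)(x)\|=O\bigl(n^{-1/k}(\log n)^{d-1}\bigr)\qquad(n\to\infty).
\]
\item For all $u\in\ell^{1}$ and $n\ge1$, we have
\[
\sup_{x\in\Z^{d}}\|(U^{n}\pi_{s}u)(x)\|\le Cn^{-1/K}\|u\|_{\ell^{1}}.
\]
\end{enumerate}
\end{thm}

Nothing is assumed about crossings or critical points of the eigenvalues of $\wh U(z)$. Neither $k$ nor $K$ can be decreased, for any value of the parameters.

\begin{thm}\label{sharp}
Let $d\ge1$, $D\ge2$ and $r\ge1$. For each of the following statements, there are a periodic unitary transition operator $U$ of range $r$ on $\ell^{2}(\Z^{d},\C^{D})$ and a state $u$ supported at the origin for which it holds.
\begin{enumerate}
\item $U$ has no eigenvalues, $\rho_{u}\notin L^{k/(k-1)}$, and $\displaystyle\limsup_{n\to\infty}n^{2/k}p_{n}(u;0)>0$.
\item $U$ has no travelling states, and $\displaystyle\liminf_{n\to\infty}\,n^{2/K}\sup_{x}p_{n}(u;x)>0$.
\end{enumerate}
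\end{thm}

Thus the range of $p$ in Theorem \ref{main} (1) and the rate in (3) are exact, and so is the rate in (2) when $d=1$. For $d\ge2$ we do not determine the best power of the logarithm in (1) and (2). An example at the end of the paper shows that this factor cannot always be omitted.

Theorem \ref{main} supplies a rate in the limit theorems \cite[Corollaries 1.4, 1.5]{T}.

\begin{cor}\label{cor1}
Let $\pi_{\lambda}$ be the eigenprojection of $U$ for an eigenvalue $\lambda$. For finitely supported $u$ and $x\in\Z^{d}$,
\[
p_{n}(u;x)=\Bigl\|\sum_{\lambda}\lambda^{n}(\pi_{\lambda}u)(x)\Bigr\|^{2}+O\bigl(n^{-1/k}(\log n)^{d-1}\bigr).
\]
\end{cor}

It also shows that travelling states are exactly the obstruction to uniform decay.

\begin{cor}\label{cor2}
Let $u\in H$. If $\pi_{s}u=u$, then $\sup_{x}p_{n}(u;x)\to0$. Otherwise $\inf_{n\ge0}\sup_{x}p_{n}(u;x)>0$.
\end{cor}

Let us compare these results with earlier work. For two-state coined walks on $\Z$, the rate $n^{-1/3}$ is due to Sunada and Tate \cite{ST}, and it was extended to perturbed coins in \cite{MSSSS}. The role of caustics for general walks is discussed in \cite{AVWW}. In continuous time, Damanik, Fillman and Young \cite{DFY} obtained the rate $t^{-1/3}$ for all periodic Jacobi matrices. For scalar crystals of finite range on $\Z$, decay at some power rate is proved in \cite[Theorem 1.6]{LSS}. Slow decay at finite range, and singular continuous spectrum at infinite range, are exhibited in \cite{KPST}. On the spectral side, L\"uck \cite{Lu} bounded the spectral density function of any matrix over $\C[\Z^{d}]$ by a power with exponent $1/(dw)$, where $w$ is the width of a maximal non-zero minor. For $\lambda-U$ one has $w\le2Dr$, whereas our exponent $1/k$ does not depend on $d$. The possible orders of van Hove singularities of finite-range chains are studied in \cite{SAKP}. We know of no earlier estimate such as Theorem \ref{main} (3) for general walks, nor of an earlier determination of either optimal exponent.

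Several of our tools are borrowed. The passage from sublevel sets to oscillatory integrals is the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Uniformity in the velocity uses a theorem of Demailly and Koll\'ar \cite{DK}. Complex singularity exponents have also been used by Kim and Oh \cite{KO} to obtain uniform real sublevel estimates for polynomial families. The values of $k$ and $K$ come from the restrictions that unitarity places on the characteristic polynomial.

As in \cite{T}, the results apply to walks on topological crystals. Let $\Z^{d}$ act freely on a set $Z$ with a finite fundamental set $Z_{0}$, and let $W_{0}$ be a finite dimensional Hilbert space.

\begin{cor}\label{cor3}
Let $U$ be a unitary operator on $\ell^{2}(Z,W_{0})$ commuting with the action. Suppose that it maps functions supported in $Z_{0}$ to functions supported in the translates of $Z_{0}$ by $\Z^d\cap[-r,r]^{d}$. If $D=\#Z_{0}\cdot\dim W_{0}\ge2$, then Theorem \ref{main} and Corollaries \ref{cor1}, \ref{cor2} hold for $U$.
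\end{cor}

The corollaries are derived in Section \ref{COR}. Section \ref{CHAR} treats the characteristic polynomial and reduces the decay estimates to bounds for sublevel sets. Parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{DENS}, and part (3) in Section \ref{UNIF}. The examples for Theorem \ref{sharp} are constructed in Section \ref{OPT}.

\section{Proofs of corollaries}\label{COR}

Corollary \ref{cor1} follows from Theorem \ref{main} (2) by expanding the squared norm of $U^{n}u=\sum_{\lambda}\lambda^{n}\pi_{\lambda}u+U^{n}\pi_{c}u$ at $x$.

To prove Corollary \ref{cor2}, suppose first that $\pi_{s}u=u$. For finitely supported $u'$,
\[
\|U^{n}u\|_{\ell^{\infty}}\le\|u-u'\|_{\ell^{2}}+Cn^{-1/K}\|u'\|_{\ell^{1}},
\]
so the left-hand side tends to zero. If $\pi_{s}u\ne u$, there is a travelling state $w$ with $\langle u,w\rangle=1$. Up to a phase and a translation, $U^{n}w$ is one of finitely many vectors. Hence we can write $U^{n}w=w_{n}+w_{n}'$ with $\|w_{n}\|_{\ell^{1}}\le C$ and $\|w_{n}'\|_{\ell^{2}}\|u\|_{\ell^{2}}\le1/2$. Then $1=\langle U^{n}u,U^{n}w\rangle\le C\|U^{n}u\|_{\ell^{\infty}}+1/2$, as required.

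For Corollary \ref{cor3}, identify $\ell^{2}(Z,W_{0})$ with $\ell^{2}(\Z^{d},\ell^{2}(Z_{0},W_{0}))$ as in \cite[Section 2]{T}. This turns $U$ into an operator of range $r$ and changes the $\ell^{1}$ and $\ell^{\infty}$ norms only by bounded factors.

\section{Simple properties of the characteristic polynomial}\label{CHAR}

We write $\nu_{d}$ for the normalized Lebesgue measure on $T^{d}$, and $|Y|$ for the Lebesgue measure of $Y\subset\R^{d}$. The positive constants $C,c$ may depend on $U$ and on fixed auxiliary data, and may change from line to line.

Let $R_{d}$ be the ring of Laurent polynomials in $z=(z_{1},\dots,z_{d})$, and put
\[
\chi(\zeta,z)=\det(\zeta-\wh U(z))\in R_{d}[\zeta].
\]
Since $R_{d}$ is a unique factorization domain, $\chi$ is a product of monic irreducible polynomials. Two monic polynomials without a common irreducible factor have a non-zero resultant. Therefore they have no common root for almost every $z\in T^{d}$.

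Let $Q_{c}$ be the product, with multiplicities, of the monic irreducible factors of $\chi$ that are not of the form $\zeta-\lambda$ with $\lambda\in S^1$. Let $Q_{s}$ be the product of those that divide no binomial $\zeta^{q}-\lambda z^{\beta}$ with $q\ge1$, $\beta\in\Z^d$, $\lambda\in S^1$. For a monic factor $Q$ of $\chi$ and $z\in T^{d}$, let $\Pi_{Q}(z)$ be the spectral projection of $\wh U(z)$ for the set of roots of $Q(\cdot,z)$.

\begin{lem}\label{proj}
Under the Fourier transform, $\pi_{c}$ and $\pi_{s}$ are multiplication by $\Pi_{Q_{c}}$ and $\Pi_{Q_{s}}$, respectively.
\end{lem}

\begin{proof}
If $U^{q}w=\lambda\tau^{\beta}w$, then almost everywhere $\wh w(z)$ lies in the spectral subspace for the roots of $\zeta^{q}-\lambda z^{\beta}$. This binomial is coprime to $Q_{s}$, so $\Pi_{Q_{s}}\wh w=0$. Conversely, if $\Pi_{Q_{s}}\wh w=0$, then $\wh w=\sum_{P}\Pi_{P}\wh w$, where $P$ runs over the distinct irreducible factors of $\chi/Q_{s}$. Each $P$ divides a binomial, so each non-zero summand is the transform of a travelling state. For $\pi_{c}$, use the same argument with $q=1$ and $\beta=0$.
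\end{proof}

For integers $D'\ge1$ and $\kappa$, define
\[
\Delta(D',\kappa)=\{(j,m)\in\Z^{2}\,;\,0\le j\le D',\ |m|\le jr,\ |\kappa-m|\le(D'-j)r\}.
\]
This set is preserved by the involution $a=(j,m)\mapsto a^{*}=(D'-j,\kappa-m)$.

\begin{lem}\label{polygon}
Let $Q=\sum_{j=0}^{D'}q_{j}(z)\zeta^{D'-j}$ be a monic factor of $\chi$ of degree $D'\ge1$. Then $q_{D'}$ is a unimodular multiple of a monomial $z^{\kappa}$, $\kappa\in\Z^{d}$. If a monomial of $q_{j}$ has exponent $m$ in the variable $z_{l}$, then $(j,m)\in\Delta(D',\kappa_{l})$. Moreover,
\begin{equation}\label{count}
\#\Delta(D',\kappa_{l})\le K+2,\qquad\#\Delta(D,1)=K+1.
\end{equation}
\end{lem}

\begin{proof}
On $T^{d}$ the roots of $Q$ are unimodular, so
\begin{equation}\label{selfinv}
|q_{D'}|=1,\qquad q_{D'-j}=q_{D'}\ol{q_{j}}\qquad\text{on }T^{d}.
\end{equation}
The first identity shows that $q_{D'}$ is a unit of $R_{d}$, hence a multiple of a monomial. Fix all variables except $z_{l}$ on $S^{1}$. The roots of $Q$ are eigenvalues of $\wh U(z)$, so they are $O(|z_{l}|^{r}+|z_{l}|^{-r})$. This gives $|m|\le jr$. Applying this bound to $q_{D'-j}$ and using \eqref{selfinv} gives $|\kappa_{l}-m|\le(D'-j)r$.

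At level $j$, the set $\Delta(D',\kappa_{l})$ has at most $2r\min(j,D'-j)+1$ points. The sum of these numbers is $2r\lfloor D'^{2}/4\rfloor+D'+1\le K+2$. For $\Delta(D,1)$ the bound is attained at every level $j\ne D/2$, and is missed by one at $j=D/2$. The total is $K+1$ for both parities of $D$.
\end{proof}

The eigenvalues of $\wh U$ need not be smooth when $d\ge2$, so we use o-minimality instead of smoothness. We call a set or function \emph{subanalytic} if it is definable in the structure $\R_{\rm an}$, that is, by a first order formula built from polynomials and analytic functions restricted to compact cubes. We need three known facts.

\begin{itemize}
\item[(O1)] The larger structure $\R_{\rm an,exp}$ is o-minimal \cite{DMM}. Hence (see \cite{Dr}), in a family of subsets of $\R$ definable in it, the number of components is bounded. In a definable family of real functions on intervals, each function is $C^{1}$ and monotone, with monotone derivative, on every interval left after removing a bounded number of points.
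\item[(O2)] In a subanalytic family of subsets of a cube, the volume is a function of the parameters that is definable in $\R_{\rm an,exp}$ \cite{CLR}.
\item[(O3)] Given a subanalytic family of subsets of a cube in $\R^{d}$ and an integer $p\ge1$, there is a constant $C$ with the following property. Every member of positive measure is the union of the images of at most $C$ maps $(0,1)^{d}\to\R^{d}$ of $C^{p}$ norm at most $C$. This is the Yomdin--Gromov theorem in the form \cite[Corollary 5.2]{PW}.
\end{itemize}

Let $Q$ be as in Lemma \ref{polygon}, and let $B=[-\pi,\pi]^{d}$. For $\theta\in B$, put $e^{i\theta}=(e^{i\theta_1},\dots,e^{i\theta_d})$ and write the roots of $Q(\cdot,e^{i\theta})$ as $e^{i\omega_{j}(\theta)}$, where $-\pi<\omega_{1}\le\dots\le\omega_{D'}\le\pi$. Let $P_{j}(\theta)$ be the eigenprojection of $\wh U(e^{i\theta})$ for $e^{i\omega_{j}(\theta)}$, divided by the multiplicity of this root of $Q$. The functions $\omega_{j}$ and $P_{j}$ are subanalytic, $0\le P_{j}\le I$, and
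\begin{equation}\label{specdec}
\wh U^{n}\Pi_{Q}=\sum_{j}e^{in\omega_{j}}P_{j}\qquad(n\in\Z).
\end{equation}
For $t\in\R$, $v\in\R^{d}$ and $\ve>0$, we set
\[
X_{Q}(t,v,\ve)=\{\theta\in B\,;\,|\omega_{j}(\theta)-v\cdot\theta-t|\le\ve\text{ for some }j\}.
\]
These sets form a subanalytic family. The next lemma is the argument of \cite{BGZZ} with an amplitude.

\begin{lem}\label{stat}
Let $G_{n}(x)=\int_{T^{d}}z^{-x}\wh U(z)^{n}\Pi_{Q}(z)\,d\nu_{d}(z)$. For $n\ge1$ and $x\in\Z^{d}$,
\[
\|G_{n}(x)\|\le C\sup_{t}|X_{Q}(t,x/n,\pi/n)|,\qquad
\|G_{n}(x)\|\le C_{x}\sup_{t}|X_{Q}(t,0,\pi/n)|,
\]
where $C$ is independent of $n$ and $x$, and $C_{x}$ is independent of $n$.
\end{lem}

\begin{proof}
Let $b:B\to[0,1]$ be subanalytic. Put $f=\omega_{j}-v\cdot\theta$ and $g(t)=\int_{\{t\le f\le t+\pi/n\}}b\,d\theta$. The function $g$ has compact support, and Fubini's theorem gives
\[
\int_{\R}g(t)e^{int}\,dt=\frac{2}{in}\int_{B}be^{inf}\,d\theta.
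\]
Integrating by parts on the left, we see that $|\int_{B}be^{inf}d\theta|$ is at most half the total variation of $g$. Now $g(t)$ is the volume of the part of the subgraph of $b$ over $\{t\le f\le t+\pi/n\}$. By (O2) and (O1), the number of monotone pieces of $g$ is bounded independently of $v$ and $n$. Hence
\[
\Bigl|\int_{B}be^{in(\omega_{j}-v\cdot\theta)}\,d\theta\Bigr|\le C_{b}\sup g\le C_{b}\sup_{t}|X_{Q}(t,v,\pi/n)|.
\]
By linearity, the resulting bound holds for every bounded complex subanalytic $b$. In view of \eqref{specdec}, the first assertion follows by taking $v=x/n$ and for $b$ the entries of $P_{j}$. For the second, take $v=0$ and the entries of $e^{-ix\cdot\theta}P_{j}$.
\end{proof}

\section{Density of the continuous spectrum}\label{DENS}

In this section $Q=Q_{c}$. We may assume that its degree $D'$ is positive, since otherwise $\pi_{c}=0$. For $1<|\zeta|\le2$ and $z=e^{i\theta}$, put
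\begin{equation}\label{gdef}
g(z)=\frac{\zeta\,\partial_{\zeta}Q(\zeta,z)}{Q(\zeta,z)},\qquad\text{so that}\qquad
\re g(z)=\sum_{j}\Bigl(\frac12+\frac{|\zeta|^{2}-1}{2|\zeta-e^{i\omega_{j}(\theta)}|^{2}}\Bigr)>0.
\end{equation}
We write $M(f)=\exp\int\log|f|\,d\nu_{1}$ for the geometric mean of a function on $S^{1}$, and $M_{l}(f)$ for the geometric mean over $z_{1},\dots,z_{l}$.

By Lemma \ref{polygon}, the exponents $m$ of $z_{l}$ in $Q$ satisfy $|2m-\kappa_{l}|\le Dr$, so they lie in an interval of length $Dr$. Let $P\ne0$ be a Laurent polynomial in one variable with exponents in such an interval. Reflecting its zeros into the closed unit disk and using Jensen's formula, we obtain
\begin{equation}\label{jensen}
|P(z)|=M(P)\prod_{j=1}^{n}|z-b_{j}|\le2^{Dr}M(P)\quad(z\in S^{1}),\qquad n\le Dr,\quad|b_{j}|\le1.
\end{equation}

\begin{lem}\label{weak}
Regard $g$ as a function of one variable $z=z_{l}$, the others being fixed on $S^{1}$. For all $s>0$,
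\[
\nu_{1}\{|g|>sM(g)\}\le Cs^{-1/k},
\]
where $C\ge1$ depends only on $D$ and $r$.
\end{lem}

\begin{proof}
Call $f\ge0$ admissible if $\nu_{1}\{f>s\}\le2/s$ for all $s>0$. The constant $1$ and the functions $|z-b|^{-1}$ are admissible. If a product of $k$ non-negative factors exceeds $s$, one of them exceeds $s^{1/k}$. It therefore suffices to bound $|g|/M(g)$ by a constant times a product of at most $k$ admissible functions. For even $D$ this follows from \eqref{jensen}, applied to the numerator and the denominator of $g$.

Let $D$ be odd and put $m_{0}=(D-1)r/2$, so that $k=2m_{0}+1$. Replacing $z$ by $1/z$ if necessary, we may assume $\kappa_{l}\ge0$. Every $(j,m)\in\Delta(D',\kappa_{l})$ then satisfies $m\ge-r\min(j,D'-j)\ge-m_{0}$. Thus $z^{m_{0}}Q$ and $z^{m_{0}}\partial_{\zeta}Q$ are polynomials in $z$. The functions $(y\zeta)^{-D'}Q(y\zeta,\cdot)$, $y\ge1$, do not vanish on $S^{1}$ and tend to $1$ as $y\to\infty$. So $Q(\zeta,\cdot)$ has winding number zero, and $z^{m_{0}}Q$ has exactly $m_{0}$ zeros in the unit disk.

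Consequently $g$ has $n\le m_{0}$ poles $b_{1},\dots,b_{n}$ in the disk, counted with multiplicity. Since $\re g>0$ on $S^{1}$, it has equally many zeros $b_{1}',\dots,b_{n}'$ there. As in the factorization of generalized Nevanlinna functions \cite{DLLS}, put
\[
g_{0}(z)=g(z)\prod_{j=1}^{n}\frac{(z-b_{j})(1-\ol{b_{j}}z)}{(z-b_{j}')(1-\ol{b_{j}'}z)}.
\]
On $S^{1}$ the product equals $\prod|z-b_{j}|^{2}|z-b_{j}'|^{-2}>0$. Hence $g_{0}$ is holomorphic with positive real part on the closed disk, and $M(g)=M(g_{0})=|g_{0}(0)|$.

For $s>0$, the harmonic function $\re\bigl(g_{0}/(g_{0}+s)\bigr)$ is non-negative. It is at least $1/2$ where $|g_{0}|\ge s$, and at most $|g_{0}(0)|/s$ at the origin. By the mean value property, $|g_{0}|/M(g)$ is admissible. Finally, $|g|\le4^{n}|g_{0}|\prod|z-b_{j}|^{-2}$ on $S^{1}$, which gives a bound with $2n+1\le k$ admissible factors.
\end{proof}

\begin{prop}\label{sub0}
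For $t\in\R$ and $0<\ve\le1$, we have
\[
|X_{Q_{c}}(t,0,\ve)|\le C\ve^{1/k}\bigl(\log(4/\ve)\bigr)^{d-1}.
\]
\end{prop}

\begin{proof}
Let $0<\delta<1/k$. Integrating the bound of Lemma \ref{weak} gives, in each single variable,
\[
\int|g|^{\delta}\,d\nu_{1}\le A\,M(g)^{\delta},\qquad A=\frac{C}{1-k\delta}.
\]
We claim that $\int|g|^{\delta}\,d\nu_{l}\le A^{l}M_{l}(g)^{\delta}$, the integral being taken over $z_{1},\dots,z_{l}$. Indeed, by the one-variable bound, H\"older's inequality for geometric means, and induction,
\begin{align*}
\int|g|^{\delta}\,d\nu_{l}
&\le A\int\exp\Bigl(\int\log|g|^{\delta}\,d\nu_{1}(z_{l})\Bigr)d\nu_{l-1}\\
&\le A\exp\int\log\Bigl(\int|g|^{\delta}\,d\nu_{l-1}\Bigr)d\nu_{1}(z_{l})\le A^{l}M_{l}(g)^{\delta}.
\end{align*}
In the last variable we use instead the bound $\nu_{1}\{|g|>s\}\le C(M(g)/s)^{\delta}$, which follows from Lemma \ref{weak} because $\nu_{1}$ is a probability measure. The same computation gives
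\begin{equation}\label{tensor}
\nu_{d}\{|g|>s\}\le CA^{d-1}\bigl(M_{d}(g)/s\bigr)^{\delta}.
\end{equation}

Next, $M_{d}(g)$ is bounded independently of $\zeta$. The numerator of $g$ is clearly bounded. For the denominator, repeated use of \eqref{jensen} gives $M_{d}(Q(\zeta,\cdot))\ge2^{-dDr}\max_{T^{d}}|Q(\zeta,\cdot)|$. The maximum is continuous in $\zeta$, and it never vanishes because $Q_{c}$ has no constant root. So it is bounded below on $1\le|\zeta|\le2$.

Now take $\zeta=(1+\ve)e^{it}$. If $\theta\in X_{Q}(t,0,\ve)$, then $|\zeta-e^{i\omega_{j}(\theta)}|\le2\ve$ for some $j$, and \eqref{gdef} gives $|g(e^{i\theta})|>1/(4\ve)$. Apply \eqref{tensor} with $s=1/(4\ve)$ and $1-k\delta=1/\log(4/\ve)$. Then $A=C\log(4/\ve)$ and $\ve^{\delta}\le e\,\ve^{1/k}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (1)} and {\rm (2)}]
For $|t|\le\pi$, put
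\[
\mathcal N(t)=(2\pi)^{-d}\sum_{j}|\{\theta\in B\,;\,\omega_{j}(\theta)\le t\}|.
\]
This function is non-decreasing, and it is continuous by Proposition \ref{sub0}. By (O2) and (O1), there is a finite set $\Sigma_{0}$, containing $\pm\pi$, such that $\mathcal N$ is $C^{1}$ with monotone derivative on each component of $[-\pi,\pi]\setminus\Sigma_{0}$. In particular, $\mathcal N$ is absolutely continuous.

Let $h>0$ be the distance from $t$ to $\Sigma_{0}$. By monotonicity, $\mathcal N'\ge\mathcal N'(t)$ on one of the two intervals of length $h/4$ adjacent to $t$. Therefore
\[
\tfrac h4\,\mathcal N'(t)\le\mathcal N(t+\tfrac h4)-\mathcal N(t-\tfrac h4)\le Ch^{1/k}\bigl(\log(4/h)\bigr)^{d-1}.
\]
By Lemma \ref{proj} and \eqref{specdec}, the spectral measure of $\pi_{c}u$ is the sum of the images of the measures $(2\pi)^{-d}\langle P_{j}\wh u,\wh u\rangle\,d\theta$ under the maps $e^{i\omega_{j}}$. Since $\|\wh u(z)\|\le\|u\|_{\ell^{1}}$, it is dominated by $\|u\|_{\ell^{1}}^{2}\mathcal N'(t)\,dt$. This proves (1), with $\Sigma=\{e^{it}\,;\,t\in\Sigma_{0}\}$.

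We also have $(U^{n}\pi_{c}u)(x)=\sum_{y}G_{n}(x-y)u(y)$. Hence (2) follows from the second estimate of Lemma \ref{stat} and Proposition \ref{sub0}.
\end{proof}

\section{Uniform decay of transition probabilities}\label{UNIF}

We shall restrict $Q_{s}$ to the sets $\zeta=e^{i(t+v\cdot\theta)}$, $z=e^{i\theta}$, where it becomes an exponential sum in $\theta$. Three lemmas are needed first.

\begin{lem}\label{markov}
Given $N$ and $R$, there is a constant $C$ with the following property. If $f$ is a linear combination of $N$ functions $e^{i\mu\theta}$ of one variable with $\mu\in[-R,R]$, and $I$ is an interval of length $0<h\le2\pi$, then
\[
\sup_{I}|f^{(p)}|\le Ch^{-p}\sup_{I}|f|\qquad(0\le p<N).
\]
\end{lem}

\begin{proof}
After rescaling $I$ to $[0,1]$, the function solves an equation $\prod_{j=1}^{N}(\partial-i\mu_{j}')f=0$ with $|\mu_{j}'|\le2\pi R$. Normalize its Cauchy data at $0$ to be a unit vector. The solution depends continuously, in $C^{N}[0,1]$, on these data and on the $\mu_{j}'$, and it is never identically zero. By compactness, its derivatives are bounded above and its supremum is bounded below.
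\end{proof}

We use the following case of \cite[Main Theorem 0.2]{DK}.
\begin{itemize}
\item[(DK)] Let $f$ be entire on $\C^{d}$, with $|f|^{-2\delta_{0}}$ locally integrable. Let $0<\delta<\delta_{0}$ and let $\Omega\subset\C^{d}$ be compact. Then $\int_{\Omega}|\tilde f|^{-2\delta}$ is bounded for entire $\tilde f$ in a neighborhood of $f$, in the topology of locally uniform convergence.
\end{itemize}

\begin{lem}\label{integ}
Let $E_{1},\dots,E_{d}\subset\R$ have at most $K$ elements each. Let $f\ne0$ be a linear combination of the functions $e^{i\mu\cdot\theta}$, $\mu\in E_{1}\times\dots\times E_{d}$. Then $|f|^{-2\delta}$ is locally integrable on $\C^{d}$ for $0<\delta<1/(K-1)$.
\end{lem}

\begin{proof}
A non-zero sum $\varphi=\sum_{\mu\in E_{d}}c_{\mu}e^{i\mu\theta_{d}}$ solves a monic differential equation of order at most $K$, so its zeros have order at most $K-1$. Thus $|\varphi|^{-2\delta}$ is locally integrable for all $\delta$ in the stated range. Let $\Omega\subset\C$ be a closed disk. By (DK), compactness of the unit sphere of coefficients, and homogeneity,
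\[
\int_{\Omega}|\varphi|^{-2\delta}\le C\bigl(\max_{\mu}|c_{\mu}|\bigr)^{-2\delta}.
\]
Write $f=\sum_{\mu\in E_{d}}f_{\mu}(\theta_{1},\dots,\theta_{d-1})e^{i\mu\theta_{d}}$ and choose $\mu$ with $f_{\mu}\ne0$. The integral of $|f|^{-2\delta}$ over $\theta_{d}\in\Omega$ is at most $C|f_{\mu}|^{-2\delta}$. Induction on $d$ completes the proof.
\end{proof}

\begin{lem}\label{stable}
Let $F(\xi,\theta)$ be entire on $\C^{m}\times\C^{d}$ and let $\xi_{0}\in\R^{m}$. Suppose that $|F(\xi_{0},\cdot)|^{-2\delta_{0}}$ is locally integrable on $\C^{d}$, and let $0<\delta<\delta_{0}$. Then, uniformly for real $\xi$ near $\xi_{0}$ and $\ve>0$,
\[
|\{\theta\in B\,;\,|F(\xi,\theta)|\le\ve\}|\le C\ve^{\delta}.
\]
\end{lem}

\begin{proof}
Fix $\delta_{1}\in(\delta,\delta_{0})$ and an integer $p\ge2$ with $\delta_{1}-d/p\ge\delta$. Denote the set in question by $Y$, and put $h=\ve^{1/p}$. We may assume $|Y|>0$ and $h<1/2$.

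By (O3) and the area formula, there are a map $\phi:(0,1)^{d}\to Y$ with bounded $C^{p}$ norm and a point $y_{0}$ such that $|\det\phi'(y_{0})|\ge c|Y|$. Let $\Theta(y)$ be the Taylor polynomial of degree $p-1$ of $\phi(y_{0}+y)$. Its coefficients are bounded, so it maps the closed unit polydisk into a fixed compact set $\Omega\subset\C^{d}$. Hence $f(y)=F(\xi,\Theta(y))$ is uniformly bounded on the unit polydisk.

Choose a real cube $I$ of side $h$, with a vertex at $0$, such that $y_{0}+I\subset(0,1)^{d}$. On $I$ we have $|\Theta(y)-\phi(y_{0}+y)|\le Ch^{p}=C\ve$, and so $|f|\le C\ve$ on $I$. Let $V\subset\C^d$ be the closed polydisk of radius $h$ centered at $0$. By Cauchy's estimates, $f$ differs on $V$ by at most $Ch^{p}$ from its Taylor polynomial of degree $p-1$. For polynomials of this degree, the supremum over $V$ is at most a constant times the supremum over $I$, as one sees by rescaling. It follows that $|f|\le C\ve$ on $V$.

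Thus $|F(\xi,\cdot)|\le C\ve$ on $\Theta(V)$, and (DK) gives
\[
{\rm vol}_{\C^{d}}\,\Theta(V)\le C\ve^{2\delta_{1}}\int_{\Omega}|F(\xi,\cdot)|^{-2\delta_{1}}\le C\ve^{2\delta_{1}}.
\]
By B\'ezout's theorem, each point has at most $p^{d}$ preimages under $\Theta$ at which $\det\Theta'\ne0$. The area formula and the sub-mean value inequality therefore give
\[
p^{d}\,{\rm vol}_{\C^{d}}\,\Theta(V)\ge\int_{V}|\det\Theta'|^{2}\ge(\pi h^{2})^{d}|\det\Theta'(0)|^{2}\ge ch^{2d}|Y|^{2}.
\]
Hence $|Y|\le C\ve^{\delta_{1}-d/p}\le C\ve^{\delta}$.
\end{proof}

\begin{prop}\label{subv}
For all $t\in\R$, $v\in\R^{d}$ and $\ve>0$, we have $|X_{Q_{s}}(t,v,\ve)|\le C\ve^{1/K}$.
\end{prop}

\begin{proof}
Write $Q=Q_{s}$ and $X=X_{Q}(t,v,\ve)$. We may assume that $\ve\le1$ and that the degree $D'$ of $Q$ is positive.

We first dispose of large $v$. Let $\Lambda$ bound the norms of all $\partial_{\theta_{l}}\wh U(e^{i\theta})$. Each eigenvalue of a unitary matrix $A'$ lies within $\|A-A'\|$ of the spectrum of a unitary matrix $A$. So $|\partial_{\theta_{l}}\omega_{j}|\le\Lambda$ wherever this derivative exists. By (O1), $\omega_{j}$ has boundedly many $C^{1}$ pieces on each segment parallel to the $l$-th axis. If $|v_{l}|\ge\Lambda+1$, the derivative of $\omega_{j}-v\cdot\theta$ has modulus at least $1$ on each piece, and hence $|X|\le C\ve$.

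If $v$ is bounded, $X$ is empty unless $t$ is bounded too. By compactness, it remains to prove the estimate for $(t,v)$ in a neighborhood of an arbitrary point $(t_{0},v_{0})$.

With $\kappa$ as in Lemma \ref{polygon}, define the entire function
\[
F(t,v,\theta)=e^{-i(D'(t+v\cdot\theta)+\kappa\cdot\theta)/2}\,Q\bigl(e^{i(t+v\cdot\theta)},e^{i\theta}\bigr).
\]
If $\theta\in X$, then $F(t+\eta,v,\theta)=0$ for some $\eta\in[-\ve,\ve]$. Therefore
\begin{equation}\label{taylor}
|F|\le\ve|\partial_{t}F|+C\ve^{2}\quad\text{and in particular}\quad|F|\le C\ve\qquad\text{on }X.
\end{equation}
For each $l$, put $\Delta_{l}=\Delta(D',\kappa_{l})$. By Lemma \ref{polygon},
\begin{equation}\label{expsum}
F=\sum_{a=(j,m)\in\Delta_{l}}f_{a}\,e^{i(\sigma_{a}t+\mu_{a}\theta_{l})},\qquad
\sigma_{a}=\frac{D'}2-j,\quad\mu_{a}=m-\frac{\kappa_{l}}2+v_{l}\sigma_{a}.
\end{equation}
Here the $f_{a}$ do not depend on $t$ or $\theta_{l}$, and $|f_{(0,0)}|=1$ for real arguments because $Q$ is monic. We also have
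\begin{equation}\label{odd}
\sigma_{a^{*}}=-\sigma_{a},\qquad\mu_{a^{*}}=-\mu_{a}.
\end{equation}

\smallskip
\noindent\emph{Case 1: for some $l$, the numbers $\mu_{a}$, $a\in\Delta_{l}$, are distinct at $v=v_{0}$.}
They are then uniformly separated for $v$ near $v_{0}$. Put $N=\#\Delta_{l}$. Fix the other coordinates of $\theta$, and let $f$ be $F$ as a function of $\theta_{l}$. The Vandermonde matrix of the $\mu_{a}$ has a bounded inverse and $|f_{(0,0)}|=1$, so $\max_{p<N}|f^{(p)}|\ge c$ at every real point.

By (O1), the corresponding slice of $X$ has boundedly many components. By Fubini's theorem, it suffices to show that each interval $I$ in the slice has length $h\le C\ve^{1/K}$. Put $s=\sup_{I}|f|$. Lemma \ref{markov} gives
\begin{equation}\label{remez}
h^{N-1}\le Cs.
\end{equation}
If $N\le K+1$, the desired bound follows, since $s\le C\ve$ by \eqref{taylor}.

By \eqref{count}, the only other possibility is $N=K+2$. Let $L$ be the polynomial of degree at most $K+1$ with $L(\mu_{a})=\sigma_{a}$ for all $a$. Its coefficients are bounded for $v$ near $v_{0}$. By \eqref{odd} and uniqueness, $L$ is odd. Since $K+1$ is even, $\deg L\le K$. From \eqref{expsum} we get $\partial_{t}F=iL(-i\partial_{\theta_{l}})F$. Hence \eqref{taylor} and Lemma \ref{markov} give, for some constant $C_1$,
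\[
s\le C_{1}\ve h^{-K}s+C_{1}\ve^{2}.
\]
Thus either $h^{K}\le2C_{1}\ve$, or $s\le2C_{1}\ve^{2}$. In the second case \eqref{remez} gives $h\le C\ve^{2/(K+1)}\le C\ve^{1/K}$.

\smallskip
\noindent\emph{Case 2: for every $l$, two of the numbers $\mu_{a}$, $a\in\Delta_{l}$, coincide at $v=v_{0}$.}
Let $E_{l}$ be the set of their values at $v_{0}$. We claim that $\#E_{l}\le K$. This is clear if $\#\Delta_{l}\le K+1$. If $\#\Delta_{l}=K+2$, which is odd, then the involution has a fixed point. By \eqref{odd}, $E_{l}$ is symmetric and contains $0$. So $\#E_{l}$ is odd and less than $K+2$, proving the claim.

Next, $F(t_{0},v_{0},\cdot)$ is not identically zero. Suppose it were. Taking $\theta=2\pi x$, we find that all the numbers $e^{i(t_{0}+2\pi v_{0}\cdot x)}$, $x\in\Z^{d}$, are roots of one polynomial. Hence $v_{0}=\beta/q$ with $\beta\in\Z^{d}$ and an integer $q\ge1$. Then $Q$ and $\zeta^{q}-e^{iqt_{0}}z^{\beta}$ have a common root for every $z\in T^{d}$, and so a common irreducible factor. This contradicts the definition of $Q_{s}$.

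The frequencies of $F(t_{0},v_{0},\cdot)$ lie in $E_{1}\times\dots\times E_{d}$. By Lemma \ref{integ}, we may apply Lemma \ref{stable} with $\xi=(t,v)$, $\delta=1/K$ and $1/K<\delta_{0}<1/(K-1)$. Together with \eqref{taylor}, this gives $|X|\le C\ve^{1/K}$ near $(t_{0},v_{0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (3)}]
By Lemma \ref{proj}, $U^{n}\pi_{s}$ is convolution with the kernel $G_{n}$ associated with $Q_{s}$. The first estimate of Lemma \ref{stat} and Proposition \ref{subv} give $\sup_{x}\|G_{n}(x)\|\le Cn^{-1/K}$.
\end{proof}

\section{Optimality of the exponents}\label{OPT}

It is enough to prove Theorem \ref{sharp} for $d=1$. Indeed, an operator on $\Z$ can be made to act in the first coordinate of $\Z^{d}$. This changes neither the factors of its characteristic polynomial nor the evolution of a state supported at the origin.

We first show that the characteristic polynomial can be prescribed. The construction by factorizing a positive matrix polynomial is familiar from the theory of determinantal representations; see \cite{GKVW}. Here we must also control the range.

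\begin{lem}\label{realize}
Let $\chi=\sum_{j=0}^{D}q_{j}(z)\zeta^{D-j}\in R_{1}[\zeta]$ be monic. Suppose that the exponents of $q_{j}$ lie in $[-jr,jr]$, and that for each $z\in S^{1}$ the roots of $\chi(\cdot,z)$ are simple and lie on $S^{1}$. Then $\chi$ is the characteristic polynomial of a periodic unitary transition operator of range $r$ on $\ell^{2}(\Z,\C^{D})$.
\end{lem}

\begin{proof}
As in \eqref{selfinv}, $q_{D}$ is a unit, and $q_{D-j}/q_{D}$ has exponents in $[-jr,jr]$. Hence $\zeta$ is invertible in $\mathcal A=R_{1}[\zeta]/(\chi)$, and both $z^{r}\zeta$ and $z^{r}\zeta^{-1}$ satisfy monic equations over $\C[z]$. The $\C[z]$-algebra they generate is therefore a finitely generated torsion-free $\C[z]$-module, so it is free. It becomes $\mathcal A$ when $z$ is inverted. A basis of it is thus an $R_{1}$-basis $b_{1},\dots,b_{D}$ of $\mathcal A$. Let $A(z)$ be the matrix of multiplication by $\zeta$ in this basis. Its characteristic polynomial is $\chi$, and $z^{r}A$ and $z^{r}A^{-1}$ are polynomials in $z$.

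For $z\in S^{1}$, let $\lambda_{1},\dots,\lambda_{D}$ be the roots of $\chi(\cdot,z)$, and put $V=(b_{m}(\lambda_{j},z))_{j,m}$. As the roots are simple, $V$ is invertible, and $VA={\rm diag}(\lambda_{j})V$. So $\Gamma=V^{*}V$ is positive definite and $A^{*}\Gamma A=\Gamma$. Since $\ol{\lambda_{j}}=\lambda_{j}^{-1}$, the entries of $\Gamma$ are $R_{1}$-linear combinations of the power sums ${\rm tr}\,A^{n}$, $n\in\Z$. Thus $\Gamma$ is a matrix Laurent polynomial.

By the matrix Fej\'er--Riesz theorem \cite{Ro}, such a positive definite $\Gamma$ equals $\Phi^{*}\Phi$ on $S^{1}$, where $\Phi$ is a matrix polynomial that is invertible on the closed unit disk. Then $\wh U=\Phi A\Phi^{-1}$ is unitary on $S^{1}$ and has characteristic polynomial $\chi$. Both $z^{r}\wh U$ and $z^{r}\wh U^{-1}$ are holomorphic on the closed disk. Since $\wh U^{-1}=\wh U^{*}$ on $S^{1}$, the Fourier coefficients of $\wh U$ vanish outside $[-r,r]$.
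\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, {\rm (1)}]
Put $m=\lfloor D/2\rfloor$ and $S(z)=(2-z-z^{-1})^{mr}$. For small $\eta>0$, define
\[
\chi=\begin{cases}
\zeta^{2m}-1+i\eta\,\zeta^{m}S(z)&(D=2m),\\
(\zeta-1)(\zeta^{2m}+z)+\eta\,\zeta^{m}(\zeta-z)S(z)&(D=2m+1).
\end{cases}
\]
The condition on the exponents in Lemma \ref{realize} holds. For $\zeta=e^{i\omega}$ and $z=e^{i\theta}$, the equation $\chi=0$ reads $J(\omega,\theta)=0$, where
\[
J=\begin{cases}
2\sin m\omega+\eta S(e^{i\theta})&(D=2m),\\
2\sin\frac\omega2\cos\bigl(m\omega-\frac\theta2\bigr)+\eta S(e^{i\theta})\sin\frac{\omega-\theta}2&(D=2m+1).
\end{cases}
\]

We check that for small $\eta>0$ and all $\theta\in[0,2\pi]$ there are $D$ distinct real solutions modulo $2\pi$. For even $D$ this is clear. For odd $D$ and $\eta=0$, the solutions are real and simple, except for a double one at $(\omega,\theta)=(0,\pi)$. Simple real solutions persist under perturbation. To treat the double one, fix a small $\omega_{0}>0$. For $\theta$ near $\pi$ and small $\eta>0$, we have $J(\pm\omega_{0},\theta)>0>J(0,\theta)$. So there are two distinct solutions in $(-\omega_{0},\omega_{0})$.

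Lemma \ref{realize} now gives an operator $U$. For $\lambda\in S^{1}$, the coefficient of $z^{-mr}$ in $\chi(\lambda,z)$ is non-zero. Hence $Q_{c}=\chi$, and $U$ has no eigenvalues.

We have $\partial_{\omega}J(0,0)\ne0$, and $J(0,\theta)$ vanishes to order exactly $k$ at $\theta=0$. Thus $\wh U(e^{i\theta})$ has a simple eigenvalue $e^{i\omega(\theta)}$ with $\omega(\theta)=O(\theta^{k})$ near $0$. Let $\psi(\theta)$ be a continuous unit eigenvector for it. Let $u$ be the state supported at the origin with $u(0)=\psi(0)$, and let $\mu$ be its spectral measure. Since $|\langle\psi(0),\psi(\theta)\rangle|\ge1/2$ near $0$,
\begin{equation}\label{lower}
\mu\{e^{it}\,;\,|t|\le1/n\}\ge cn^{-1/k}\qquad(n\ge1).
\end{equation}
If $\rho_{u}$ were in $L^{k/(k-1)}$, H\"older's inequality would make the left-hand side $o(n^{-1/k})$. Also, comparison with the Fej\'er kernel bounds the left-hand side by
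\[
\frac Cn\sum_{j=0}^{n-1}|\langle U^{j}u,u\rangle|\le\frac Cn\sum_{j=0}^{n-1}p_{j}(u;0)^{1/2}.
\]
Since $k\ge2$, this would be $o(n^{-1/k})$ if $p_{j}(u;0)=o(j^{-2/k})$. Both possibilities contradict \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, {\rm (2)}]
Let $\Delta=\Delta(D,1)$, which has $K+1$ points by \eqref{count}. Its only points at the levels $0$ and $D$ are $o=(0,0)$ and $o^{*}=(D,1)$. As in \eqref{expsum}, put
\[
\mu_{a}=m-\tfrac12+v\bigl(\tfrac D2-j\bigr)\qquad(a=(j,m)\in\Delta).
\]
At $v=1/D$, two of these numbers can agree only if their levels are congruent modulo $D$. So the only coincidence there is $\mu_{o}=\mu_{o^{*}}$. For $v\ne1/D$ close to $1/D$ they are all distinct, and we define
\[
c_{a}=\prod_{b\in\Delta\setminus\{a\}}(\mu_{a}-\mu_{b})^{-1},\qquad
\chi_{v}(\zeta,z)=\sum_{a=(j,m)\in\Delta}\frac{c_{a}}{c_{o}}\,\zeta^{D-j}z^{m}.
\]
Since $K$ is odd, \eqref{odd} gives $c_{a^{*}}=-c_{a}$. As $v\to1/D$, we have $|c_{o}|\to\infty$, while $c_{a}$ stays bounded for $a\ne o,o^{*}$. Therefore $\chi_{v}\to\zeta^{D}-z$.

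The coefficients of $\chi_{v}$ are real, and $\chi_{v}(\zeta,z)=-\zeta^{D}z\,\chi_{v}(\zeta^{-1},z^{-1})$. So, for $z\in S^{1}$, the set of roots is invariant under $\zeta\mapsto1/\ol\zeta$. Fix $v\ne1/D$ so close to $1/D$ that, for all $z\in S^{1}$, exactly one root lies in a small neighborhood of each root of $\zeta^{D}=z$. We take these neighborhoods disjoint and invariant under the reflection. Then every root is simple and lies on $S^{1}$. Lemma \ref{realize} gives an operator $U$ of range $r$ with characteristic polynomial $\chi_{v}$.

Let $e^{i\omega(\theta)}$ be the root of $\chi_{v}(\cdot,e^{i\theta})$ with $\omega(\theta)$ close to $\theta/D$. The function $\omega$ is real analytic on $\R$, and the $D$ roots are $e^{i\omega(\theta+2\pi j)}$, $0\le j<D$. By Lagrange interpolation, $\sum_{a}c_{a}\mu_{a}^{p}$ equals $0$ for $0\le p<K$ and $1$ for $p=K$. Hence
\[
\chi_{v}(e^{iv\theta},e^{i\theta})=c_{o}^{-1}e^{i(1+vD)\theta/2}\sum_{a}c_{a}e^{i\mu_{a}\theta}
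\]
vanishes to order exactly $K$ at $\theta=0$. Since the roots are simple,
\begin{equation}\label{contact}
\omega(\theta)=v\theta+\gamma\theta^{K}+O(\theta^{K+1}),\qquad\gamma\ne0.
\end{equation}
Suppose that an irreducible factor of $\chi_{v}$ divided $\zeta^{q}-\lambda z^{\beta}$. Then $e^{i(q\omega(\theta)-\beta\theta)}=\lambda$ for uncountably many $\theta$, so $\omega$ would be affine, contrary to \eqref{contact}. By Lemma \ref{proj}, $U$ has no travelling states.

Let $\psi(\theta)$ be a smooth unit eigenvector for $e^{i\omega(\theta)}$ near $0$, and let $u$ be supported at the origin with $u(0)=\psi(0)$. Take a smooth function $\varphi$ supported near $0$, real and with $\varphi(0)=1$. Define $w\in\ell^{1}$ by $\wh w(e^{i\theta})=\varphi(\theta)\psi(\theta)$. With $x_{n}=\lfloor nv\rfloor$,
\[
\langle U^{n}u,\tau^{x_{n}}w\rangle=\frac1{2\pi}\int e^{in(\omega(\theta)-v\theta)}\,e^{i(nv-x_{n})\theta}\varphi(\theta)\langle\psi(0),\psi(\theta)\rangle\,d\theta.
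\]
By \eqref{contact}, and since $K$ is odd, we can substitute $\omega(\theta)-v\theta=s^{K}$. The right-hand side becomes $\int e^{ins^{K}}b_{n}(s)\,ds$. Here the $b_{n}$ are supported in a fixed compact set, their derivatives of each order are uniformly bounded, and $b_{n}(0)=b\ne0$ does not depend on $n$. By the method of stationary phase \cite[Chapter VIII, \S1.3]{St}, the integral equals
\[
2b\,\Gamma(1+1/K)\cos\frac{\pi}{2K}\cdot n^{-1/K}+O(n^{-2/K}).
\]
Its modulus is at most $\|w\|_{\ell^{1}}\sup_{x}p_{n}(u;x)^{1/2}$, which completes the proof.
\end{proof}

We close with the example concerning the logarithm. Let $d=D=2$ and $r=1$, so that $k=2$. Identify $SU(2)$ with the unit quaternions, and put $\wh U(e^{i\theta})=A_{1}\ol{A_{2}}$, where
\[
A_{1}=\frac{1+\mathbf i\cos\theta_{1}+\mathbf j\sin\theta_{1}}{\sqrt2},\qquad
A_{2}=\frac{1+\cos\theta_{2}}2+\mathbf i\,\frac{1-\cos\theta_{2}}2+\mathbf k\,\frac{\sin\theta_{2}}{\sqrt2}.
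\]
The eigenvalues $e^{\pm i\omega}$ are non-constant and satisfy $2\sqrt2\cos\omega=2-(1-\cos\theta_{1})(1-\cos\theta_{2})$. For small $\ve$, the set where $|\omega-\pi/4|\le\ve$ contains $\{\theta\in B\,;\,|\theta_{1}\theta_{2}|\le c\ve^{1/2}\}$, whose measure is at least $c\ve^{1/2}\log(1/\ve)$. Hence \eqref{lower} holds with an extra factor $\log n$ for the sum of the spectral measures of the two basis states at the origin. It follows, by integration for (1) and by the Fej\'er kernel bound for (2), that parts (1) and (2) of Theorem \ref{main} would fail here without the logarithm.

\end{document}
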